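\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Qe}{{\cal Q}}

\begin{document}

\begin{center}
{\Large\bf Anomaly sum rule for the Higgs to diphoton decay width\\ in non-perturbative Higgs models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the diphoton decay of a Higgs boson which is a modulus of a supersymmetric gauge theory with a runaway superpotential. In the $SU(N)$ model with two flavors, the Higgsino loop is known to enhance the width if the K\"ahler potential is canonical and the wino is ignored. We show that the heavy states of the gauge theory contribute at the same order, and that anomaly matching fixes their contribution for any K\"ahler potential, with no expansion in the $SU(N)$ coupling. In the custodial vacuum it is $4\kappa_V-(N+2)\kappa_f$, in units where the standard model amplitude is $-6.48$. The Higgsino coupling is fixed in turn by the couplings of one and two Higgs bosons to known particles. For a canonical K\"ahler potential and a heavy wino, the width is at least 3.7 times the standard one. A sharp bound on the chargino loop shows that an enhancement remains for every wino mass if the charginos are heavier than 100 GeV. At weak coupling we extend the result to all simple gauge groups and custodial matter contents with a runaway. The vector multiplets and fermions add $-C\kappa_V$ to the amplitude of the radial mode, where $C\geq40/3$, with equality only for $SU(4)$ with two flavors.
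\end{abstract}

\section{Introduction}

The decays of the 125 GeV Higgs boson are now well measured at the LHC. The ATLAS Run 2 combination determines the $\gamma\gamma$, $WW$ and $ZZ$ branching fractions to 10--12\%, in agreement with the standard model (SM) \cite{ATLAS} (see \cite{LHC26} for later combinations). These data test any dynamical origin of electroweak symmetry breaking for which the diphoton amplitude can be calculated. The amplitude arises from loops, and a charged particle whose mass comes from the Higgs vacuum expectation value (VEV) contributes however heavy it is \cite{LET,Carena}. In a composite model one therefore has to sum over the whole charged spectrum.

Haba, Kaneta, Mimura and Takahashi \cite{HKMT} considered Higgs doublets which are the mesons of supersymmetric QCD (SQCD) with $N$ colors and two flavors. The Affleck--Dine--Seiberg superpotential \cite{ADS} gives the Higgsino a mass that decreases with the VEV. They found that its loop adds to the $W$ loop and makes the width about twice the SM one or more. Their calculation assumes a canonical K\"ahler potential, neglects wino--Higgsino mixing, and includes no SQCD state other than the mesons. The classical K\"ahler potential of the model was later used in a study of Higgs pair production \cite{HKMT2}.

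Holomorphy has been applied to the diphoton amplitude when elementary Higgs fields couple to a strong supersymmetric (SUSY) sector, by Heckman, Kumar and Wecht \cite{HKW} and by Kitano, Luty and Nakai \cite{KLN}. The amplitude is then a difference of beta functions. For a fully composite Higgs there is a further obstacle. The doublets have an unknown, field-dependent normalization, which enters the amplitude at leading order. The holomorphic approximation of \cite{HKW} explicitly excludes this case.

In this paper we remove the obstacle by noting that the same normalization determines the $W$ mass. Together with the known theory of field-dependent gauge couplings \cite{KL,DS}, this expresses the sum over all heavy states through measurable Higgs couplings, Eq.~(\ref{Ac}). Even under the assumptions of \cite{HKMT}, the new term is about half of the Higgsino loop for $N=4$ and exceeds it for $N\geq6$. We also obtain the Higgsino coupling for any K\"ahler potential, Eq.~(\ref{eta}), and a sharp bound for any wino mass, Eq.~(\ref{winobound}). Finally we show at weak coupling that the constructive sign holds for every simple gauge group, and we find the smallest possible coefficient, Eq.~(\ref{Cbound}).

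Section 2 collects the formulas for the width. Section 3 contains the sum rule for the $SU(N)$ model, and section 4 adds the wino. General gauge theories are treated in section 5, and we conclude in section 6. The scalar masses and the charged Higgs coupling are derived in the Appendix.

\section{The Higgs to diphoton decay amplitude}

Let $h$ be the canonically normalized Higgs boson, $v\simeq246$ GeV, and $\tau_i=4m_i^2/m_h^2$. We assume CP conservation and heavy sfermions. The width is \cite{LET,Carena,Djouadi}
\begin{equation}
\Gamma(h\to\gamma\gamma)=\frac{\alpha^2m_h^3}{256\pi^3v^2}|A|^2,\qquad
A=\sum_i q_i^2\,v\frac{\partial\ln m_i}{\partial h}\,A_{s_i}(\tau_i)+A_c .
\label{amp}
\end{equation}
The sum runs over the light particle--antiparticle pairs of charge $q_i$ and spin $s_i$, including color. The term $A_c$ is the contact interaction left by the heavy states. For $m_h=125$ GeV, the $W$ and top loops give $-8.32$ and $1.84$ in the SM, so that $A_{\rm SM}=-6.48$. A negative contribution is thus constructive. We define $\kappa_\gamma=A/A_{\rm SM}$.

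For $\tau\to\infty$ one has $(A_1,A_{1/2},A_0)\to(-7,\frac43,\frac13)$. These numbers are beta function coefficients, and the low-energy theorem reads
\begin{equation}
A_c=-v\frac{\partial}{\partial h}\frac{8\pi^2}{e^2(p)},
\label{LET}
\end{equation}
where the momentum $p$ lies between the light and the heavy masses. A pair of chiral multiplets of mass $m$ adds $-2q^2\ln m$ to $8\pi^2/e^2$, since $\frac43+\frac23=2$. A charged massive vector multiplet adds $+4q^2\ln m$, since $-7+\frac83+\frac13=-4$.

In a SUSY effective theory with the term $\frac1{32\pi^2}\int d^2\theta\,f\,{\cal W}^\alpha{\cal W}_\alpha+{\rm h.c.}$, the function $f$ is holomorphic in the neutral fields. The physical coupling is \cite{KL}
\begin{equation}
\frac{8\pi^2}{e^2(p)}={\rm Re}\,f-\sum_jq_j^2\ln Z_j-\sum_jq_j^2\ln\frac p{M_0}.
\label{KL}
\end{equation}
Here $j$ runs over the light chiral superfields, $Z_j$ is their K\"ahler metric, and $M_0$ is a field-independent scale. The second term is the rescaling (Konishi) anomaly.

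We will need a few properties of the loop functions for $\tau\geq1$. The function $A_0$ is positive, and
\begin{equation}
A_{1/2}(\tau)=4\int_0^1\!dx\int_0^{1-x}\!\!dy\,\frac{1-4xy}{1-4xy/\tau}=\sum_{k\geq0}a_k\tau^{-k},
\end{equation}
with $a_0=\frac43$ and $a_1=\frac{14}{45}$. Because $0\leq4xy\leq1$, the $a_k$ are positive and decreasing. Hence $A_{1/2}\geq\frac43$, and it decreases with the fermion mass $m$. The product $mA_{1/2}$ instead increases for $\tau\geq2$:
\begin{equation}
\frac{d(mA_{1/2})}{dm}=\sum_{k\geq0}(1-2k)a_k\tau^{-k}\geq\frac43-\frac{14}{45}\sum_{k\geq1}\frac{2k-1}{2^k}=\frac25 .
\label{mono}
\end{equation}

\section{Non-perturbative Higgs model with a general K\"ahler potential}

The model of \cite{HKMT} is $SU(N)$ SQCD with $Q:({\bf N},{\bf2},{\bf1})$ and $\bar Q:(\bar{\bf N},{\bf1},{\bf2})$ under $SU(N)\times SU(2)_L\times SU(2)_R$. The electric charge is $\Qe=T_{3L}+T_{3R}$, and $N\geq4$ is even. The mesons $\bar QQ$ form the doublets $H_u$ and $H_d$. In terms of
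\begin{equation}
X=|H_u|^2+|H_d|^2,\qquad D=H_u^0H_d^0-H_u^+H_d^-,
\end{equation}
the superpotential and the most general K\"ahler potential allowed by the global symmetries are
\begin{equation}
W=\frac{\Lambda^{3+2\nu}}{D^\nu},\qquad K=K(X,|D|),\qquad\nu=\frac1{N-2}.
\end{equation}
(The exponent $\nu$ is called $\kappa$ in \cite{HKMT}.) The SM quarks are elementary, with masses proportional to $H_u^0$ or $H_d^0$. The usual coupling modifiers are therefore
\begin{equation}
\kappa_u=v\frac{\partial\ln H_u^0}{\partial h},\qquad
\kappa_d=v\frac{\partial\ln H_d^0}{\partial h},\qquad
\kappa_W=v\frac{\partial\ln m_W}{\partial h}.
\end{equation}

A description by the mesons alone presupposes that all other SQCD states lie above a scale $M_*$ which is large compared with the Higgs, Higgsino and soft masses. We work at leading order in $1/M_*$ and in loops of the light fields. We do not expand in the SQCD coupling. At this order the heavy spectrum is supersymmetric, and operators of the form $\int d^4\theta\,{\cal W}^\alpha{\cal W}_\alpha$ are negligible by their dimension. Equation (\ref{KL}) then applies, and we have to find $f$ and $Z_j$.

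We obtain $f(H_u^0,H_d^0)$ by anomaly matching, treating the electroweak gauge fields as a background. Let $J$ generate a symmetry that commutes with $\Qe$. Under $e^{i\epsilon J}$, the shift of $f$ must supply the part of the anomaly which the light fermions do not carry:
\begin{equation}
\delta f=2i\epsilon\left(\Tr_{\rm UV}\,J\Qe^2-\Tr_{\rm light}\,J\Qe^2\right).
\label{match}
\end{equation}
The traces are over Weyl fermions. The normalization is that of a heavy chiral pair, for which $f=-2q^2\ln m$ and the charge of $m$ is minus the sum of the two fermion charges.

For $J=T_{3L}$ both traces vanish, so $f$ depends only on $H_u^0H_d^0$. For the non-anomalous $R$ symmetry, $R(Q)=R(\bar Q)=1-N/2$ and $R(H_{u,d})=2-N$. The $4N$ fermions in $Q$ and $\bar Q$ have $R=-N/2$ and $\Qe=\pm\frac12$. The two charged Higgsinos have $R=1-N$. Thus
\begin{equation}
\delta f=2i\epsilon\left[-\frac{N^2}2-2(1-N)\right]=-i\epsilon(N-2)^2 .
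\end{equation}
Since $\ln(H_u^0H_d^0)$ shifts by $-2i\epsilon(N-2)$, holomorphy gives
\begin{equation}
f=\frac{N-2}2\ln(H_u^0H_d^0)+{\rm const}.
\label{f}
\end{equation}

In a neutral background, the first derivatives of $X$ and $D$ with respect to the charged fields vanish. The fields $H_u^+$ and $H_d^-$ therefore have the same metric, $Z=\partial K/\partial X$. The $W$ boson gets its mass from the kinetic terms of these two fields, so
\begin{equation}
m_W^2=\frac{g^2}2Z\left(|H_u^0|^2+|H_d^0|^2\right).
\label{mW}
\end{equation}
This holds for every neutral background, and it can be differentiated along $h$ to eliminate $Z$. From Eqs.~(\ref{LET}), (\ref{KL}), (\ref{f}) and (\ref{mW}) we obtain
\begin{equation}
\boxed{A_c=4\left(\kappa_W-\kappa_u\sin^2\beta-\kappa_d\cos^2\beta\right)-\frac{N-2}2(\kappa_u+\kappa_d),}
\label{Ac}
\end{equation}
where $\tan\beta=\langle H_u^0\rangle/\langle H_d^0\rangle$. The result is valid for any $K$, any $\tan\beta$ and any mixing of the CP-even scalars.

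We can check it at weak coupling, where the heavy spectrum is known. Take $Q=\bar Q={\rm diag}(\xi_1,\xi_2)$, so that $H_u^0\propto\xi_1^2$ and $H_d^0\propto\xi_2^2$. There are $N-2$ massive vector multiplets of charge $\frac12$ with $m^2\propto\xi_1^2$, and as many with $m^2\propto\xi_2^2$. There is also one of charge 1 with $m^2\propto\xi_1^2+\xi_2^2$. Their thresholds add up to
\begin{equation}
\sum2q^2\ln m^2=\frac{N-2}2\ln(\xi_1^2\xi_2^2)+2\ln(\xi_1^2+\xi_2^2)+{\rm const}.
\label{check}
\end{equation}
The classical K\"ahler potential is \cite{ADS,HKMT2}
\begin{equation}
K_{\rm cl}=2\Lambda\sqrt{X+2|D|},
\label{Kcl}
\end{equation}
for which $Z\propto1/(\xi_1^2+\xi_2^2)$. Hence ${\rm Re}\,f-2\ln Z$ reproduces Eq.~(\ref{check}) as a function of both VEVs.

For a canonical $K$, the first bracket in Eq.~(\ref{Ac}) vanishes. The Higgsino mass is proportional to $(H_u^0H_d^0)^{-1-\nu}$, and the Higgsino and the heavy states together give
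\begin{equation}
-(\kappa_u+\kappa_d)\left[\frac{N-1}{N-2}A_{1/2}(\tau_{\tilde H})+\frac{N-2}2\right].
\label{canonical}
\end{equation}
The first term is the result of \cite{HKMT}. The second has the same sign and grows with $N$.

We turn to the Higgsino for a general $K$. From now on we consider the custodial vacuum, $\tan\beta=1$, where $m_W=m_Z\cos\theta_W$ for every $K$. We take $h$ to be the custodial singlet, $H_u^0=H_d^0=\phi(h)$, and write $\kappa_W=\kappa_V$ and $\kappa_u=\kappa_d=\kappa_f$, both positive. With $m_W=gu/2$, that is $u^2=4Z|\phi|^2$, the couplings of two Higgs bosons are defined by
\begin{equation}
\frac{u^2}{v^2}=1+2\kappa_V\frac hv+\kappa_{2V}\frac{h^2}{v^2}+\cdots,\qquad
\frac\phi{\langle\phi\rangle}=1+\kappa_f\frac hv+c_2\frac{h^2}{v^2}+\cdots .
\label{expand}
\end{equation}
As in \cite{HKMT}, we assume that the Higgsino mass $\mu$ has no source other than $W$. SUSY breaking may add an arbitrary scalar potential and a wino mass.

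The $F$-term of $\phi$ does not vanish, so the K\"ahler connection contributes to $\mu$ at leading order. Let $k(\phi,\bar\phi)$ be $K$ restricted to the custodial line. Then $\bar F=-W_\phi/k_{\phi\bar\phi}$, and
\begin{equation}
Z\mu=W_{+-}+\bar F\,\partial_{\bar\phi}K_{+-},\qquad
W_{+-}=-\frac{W_\phi}{2\phi},\qquad K_{+-}=-\frac{\partial K}{\partial D},
\end{equation}
where $+$ and $-$ denote derivatives with respect to $H_u^+$ and $H_d^-$. The chain rule gives $k_\phi=2\bar\phi Z+2\phi\,\partial K/\partial D$. When this is used to eliminate $\partial K/\partial D$, the term $W_{+-}$ cancels and
\begin{equation}
Z\mu=-\frac{W_\phi}{\phi\,k_{\phi\bar\phi}}\,\partial_{\bar\phi}(\bar\phi Z).
\end{equation}
For real $\phi$ we have $(dh/d\phi)^2=2k_{\phi\bar\phi}$. Since $u$ depends only on $|\phi|$, we also have $\partial_{\bar\phi}\ln(\bar\phi Z)=d\ln u/d\phi$. Therefore
\begin{equation}
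\mu=-2\,\frac{dW}{dh}\,\frac{d\ln u}{dh}.
\label{mu}
\end{equation}
Inserting $W\propto\phi^{-2\nu}$ and Eq.~(\ref{expand}), we find the Higgs coupling to the Higgsino:
\begin{equation}
\boxed{\eta\equiv v\frac{d\ln\mu}{dh}=-\frac N{N-2}\kappa_f-2\kappa_V+\frac{\kappa_{2V}}{\kappa_V}+\frac{2c_2}{\kappa_f}.}
\label{eta}
\end{equation}

In this vacuum $A_c=4\kappa_V-(N+2)\kappa_f$. Adding the light particles, we arrive at the sum rule
\begin{equation}
\boxed{6.48\,\kappa_\gamma=4.32\,\kappa_V+(N+0.16)\,\kappa_f-A_\chi-A_{H^\pm}.}
\label{sumrule}
\end{equation}
Here $A_\chi$ is the chargino loop, which equals $\eta A_{1/2}(\tau_{\tilde H})$ for a heavy wino. The charged Higgs loop $A_{H^\pm}$ depends on the SUSY breaking potential, and it vanishes if $H^\pm$ gets a large VEV-independent mass.

Two choices of $K$ are of special interest. For the canonical one, $u=v+h$ and $\phi\propto u$. For the classical one (\ref{Kcl}), $u^2=2\Lambda\phi$ and $k_{\phi\bar\phi}=\Lambda/\phi$, so that $u=v+h/2$ and $\phi\propto u^2$. These give
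\begin{equation}
\begin{array}{c|cccc|cc}
K&\kappa_V&\kappa_f&\kappa_{2V}&c_2&\eta&A_c\\ \hline
\mbox{canonical}&1&1&1&0&-2(N-1)/(N-2)&-(N-2)\\
\mbox{classical}&1/2&1&1/4&1/4&-N/(N-2)&-N
\end{array}
\label{cases}
\end{equation}
The Appendix shows that $A_{H^\pm}<0$ in both cases for the standard soft terms specified there. With a heavy wino, all three new contributions are then constructive.

\section{Wino--Higgsino mixing}

The wino can reverse the sign of the chargino loop, because the mixing entry grows with the VEV (see e.g.\ \cite{Carena,Batell} for constant diagonal masses). For any $K$, the chargino mass matrix in the custodial vacuum is
\begin{equation}
{\cal M}=\begin{pmatrix}M_2&m_W\\ m_W&\mu\end{pmatrix},
\end{equation}
where $M_2$ is real and independent of $h$. We bound $A_\chi$ for all $M_2$ and $\mu$. We assume that $\eta\leq2\kappa_V$, and that both chargino masses are at least $m_0$, where $m_0\geq m_h/\sqrt2>m_W$. Without loss of generality $\mu\geq0$.

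Let $m_i$ be the signed eigenvalues, $(c_i,s_i)$ the unit eigenvectors, and $w_i=s_i^2$. Then $w_1+w_2=1$ and $\sum_iw_im_i=\mu$. First-order perturbation theory and the relation $m_Wc_i=(m_i-\mu)s_i$ give
\begin{equation}
v\frac{\partial\ln|m_i|}{\partial h}=w_i\left[2\kappa_V-(2\kappa_V-\eta)\frac\mu{m_i}\right].
\end{equation}
Write $L(m)$ for $A_{1/2}$ at mass $|m|$, and define $\bar L=\sum_iw_iL(m_i)$ and $t=1-m_W^2/m_0^2$. We have
\begin{equation}
A_\chi=\bar L\left[2\kappa_V-(2\kappa_V-\eta)t\right]-(2\kappa_V-\eta)\Delta,
\end{equation}
where
\begin{equation}
\Delta=\sum_iw_iL(m_i)\left(\frac\mu{m_i}-t\right).
\end{equation}
We now show that $\Delta\geq0$.

Suppose first that both eigenvalues are positive. Both $L(m)$ and $1/m$ decrease with $m$, so Chebyshev's sum inequality gives $\sum_iw_iL(m_i)/m_i\geq\bar L\sum_iw_i/m_i$. By convexity the right-hand side is at least $\bar L/\mu$. Hence $\Delta\geq\bar L(1-t)>0$.

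Otherwise the eigenvalues are $m_1=x$ and $m_2=-y$, with $x,y\geq m_0$. The matrix satisfies
\begin{equation}
w_2=\frac{x-\mu}{x+y},\qquad m_W^2=(x-\mu)(y+\mu),\qquad
\sum_i\frac{w_i\mu}{m_i}=\frac{\mu M_2}{\det{\cal M}}=1-\frac{m_W^2}{xy},
\label{ids}
\end{equation}
and thus
\begin{equation}
\Delta=L(x)\,m_W^2\left(\frac1{m_0^2}-\frac1{xy}\right)-\left[L(y)-L(x)\right]w_2\left(\frac\mu y+t\right).
\end{equation}
If $x\leq y$, then $L(y)\leq L(x)$ and $\Delta\geq0$ at once. If $x>y$, Eq.~(\ref{mono}) gives $L(y)-L(x)\leq L(x)(x-y)/y$. Equation (\ref{ids}) and $t<1$ give $w_2(\mu/y+t)\leq m_W^2/[y(x+y)]$. Using also $m_0\leq y$, we find
\begin{equation}
\Delta\geq L(x)\,m_W^2\,\frac{x-y}{y^2}\left(\frac1x-\frac1{x+y}\right)>0 .
\end{equation}

We conclude that
\begin{equation}
\boxed{A_\chi\leq\bar L\left[\eta+(2\kappa_V-\eta)\frac{m_W^2}{m_0^2}\right],\qquad\frac43\leq\bar L\leq L(m_0).}
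\label{winobound}
\end{equation}
Equality holds when $M_2=-\mu$ and both masses equal $m_0$.

For $m_0=100$ GeV, which is about the LEP limit, $L(m_0)=1.48$ and $m_W^2/m_0^2=0.646$. Equations (\ref{sumrule}), (\ref{cases}) and (\ref{winobound}), with $A_{H^\pm}\leq0$, give the following lower bounds on $\kappa_\gamma/\kappa_V$:
\begin{equation}
\begin{array}{cc|c|cc}
K&N&\mbox{heavy wino, $A_c$ omitted}&\mbox{heavy wino}&\mbox{any wino}\\ \hline
\mbox{canonical}&4&1.61&1.92&1.25\\
\mbox{canonical}&6&1.51&2.13&1.52\\
\mbox{classical}&4&1.53&2.77&1.97\\
\mbox{classical}&6&1.33&3.18&2.51
\end{array}
\label{table}
\end{equation}
The last two columns increase with $N$. For a canonical $K$ and a heavy wino, the minimal width at $N=4$ rises from 2.6 to 3.7 times the SM value. With a light wino, $A_\chi$ can be as large as $+0.34$ in the same model, which is destructive. The heavy states are what guarantees an enhancement there.

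\section{General runaway Higgs models}

Consider now any simple gauge group $G$ with anomaly-free chiral matter $\Phi$, no gauge singlets, and no tree-level superpotential. Let $T$ and $T_G$ be the Dynkin indices of the matter and of the adjoint, with index $\frac12$ for the fundamental of $SU(N)$. We take $T<T_G$ and a branch on which a superpotential is generated. The non-anomalous $R$ charge of $\Phi$ is $r=1-T_G/T$. The superpotential is therefore homogeneous of degree
\begin{equation}
\frac2r=2-n,\qquad n=\frac{2T_G}{T_G-T}.
\end{equation}

We assume that the flavor group contains $SU(2)_L\times SU(2)_R$, with both factors acting non-trivially. The charge is $\Qe=T_{3L}+T_{3R}+Y'$, where the flavor generator $Y'$ commutes with both factors. Small soft terms stop the runaway at $|\Phi|\gg\Lambda$, and in this section we work at leading order in the gauge coupling there. The vacuum preserves electromagnetism and breaks $G$ in the generic way, to a subgroup $G_0$ under which the moduli are neutral.

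We take $h$ to be the fluctuation of the radius $\rho=\sqrt2|\Phi|$, so that $\kappa_V=v/\rho$. (The Appendix gives soft terms for which this mode is a mass eigenstate.) The wino is taken heavy, and the charged fermions are heavier than $m_h/2$.

The unbroken charge is $\Qe+\omega$, where $\omega$ is a generator of $G$. Normalize $|\omega|^2$ by $\Tr_\Phi\,\omega^2=T|\omega|^2$ and $\Tr_{\rm adj}\,\omega^2=T_G|\omega|^2$. The fields $\Phi$ split into the moduli and the eaten fields, and the latter transform as the broken generators.

The group $G_0$ has no $U(1)$ factor. The square of such a generator would have the same trace over $\Phi$ as over the adjoint, contradicting $T<T_G$. Every derivation of the algebra of $G_0$ is therefore inner, and we can choose $\omega$ so that the $G_0$ gauge multiplet is neutral.

Let $S=\Tr_\Phi\,\Qe^2$, and let $S_L$ be the sum of the squared charges of the moduli. Since $\omega$ is traceless in each irreducible representation, $\Tr_\Phi(\Qe+\omega)^2=S+T|\omega|^2$. The splitting of $\Phi$ gives $S_L+T_G|\omega|^2$ for the same trace. Hence
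\begin{equation}
S-S_L=(T_G-T)|\omega|^2\geq0 .
\label{SSL}
\end{equation}

The massive vector multiplets have masses proportional to $\rho$, and their $q^2$ add up to $\frac12T_G|\omega|^2$. They give
\begin{equation}
A_c=-2\kappa_VT_G|\omega|^2=-\kappa_V\,n(S-S_L).
\end{equation}
The mass matrix of the light fermions is $W_{ij}$ restricted to the moduli, and it scales as $\rho^{-n}$. Their $q^2$ add up to $\frac12S_L$, so $A_\chi\leq-\frac23\kappa_VnS_L$, with equality in the limit of heavy fermions. Altogether
\begin{equation}
\boxed{A_c+A_\chi\leq-C\kappa_V,\qquad C=\frac{2T_G}{T_G-T}\left(S-\frac{S_L}3\right).}
\label{general}
\end{equation}
By Eq.~(\ref{SSL}), $C\geq\frac23nS>0$, so the contribution is constructive in every such theory.

There are two checks. For SQCD, $S=N$, $S_L=2$ and $\kappa_V=\frac12$ reproduce the classical row of Eq.~(\ref{cases}). Also, if the moduli are counted as complete supermultiplets ($\frac43\to2$), then $S_L$ drops out. The total becomes $-\kappa_VnS=-2\kappa_V\,\Tr_{\rm UV}(R\Qe^2)/r$, as Eq.~(\ref{match}) requires.

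Let us find the smallest possible $C$. Let $d$ be the smallest dimension of a non-trivial representation of $G$. The pair $(d,T_G)$ is $(N,N)$ for $SU(N)$, $(2M,M+1)$ for $Sp(2M)$, and $(N,N-2)$ for $SO(N)$ with $N\geq7$. For the exceptional groups it is $(7,4)$, $(26,9)$, $(27,12)$, $(56,18)$ and $(248,30)$. Thus $d\geq T_G$, with equality only for $SU(N)$. The cross terms in $\Tr\,\Qe^2$ vanish, and each $SU(2)$ contributes at least $d/2$, so
\begin{equation}
S\geq\Tr\,T_{3L}^2+\Tr\,T_{3R}^2\geq d\geq T_G .
\end{equation}
A representation on which both $SU(2)$ factors act has dimension at least four. The matter therefore contains at least four irreducible representations of $G$. Each index is a positive multiple of $\frac12$, so either $T=2$ or $T\geq\frac52$.

If $T\geq\frac52$, we use $T_G^2\geq4T(T_G-T)$ to obtain
\begin{equation}
C\geq\frac43\,\frac{T_G^2}{T_G-T}\geq\frac{16}3T\geq\frac{40}3 .
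\end{equation}
Equality would require $G=SU(5)$ and $T=\frac52$. The matter would then be five fields in the ${\bf5}$ or $\bar{\bf5}$, which is anomalous. The inequality is therefore strict.

If $T=2$, there are exactly four fields of index $\frac12$. One possibility is $Sp(2M)$ with $M\geq2$, for which
\begin{equation}
C\geq\frac83\,\frac{M(M+1)}{M-1}\geq16 .
\end{equation}
The other is $SU(N)$ with two flavors and $N\geq3$. Since $\det\bar QQ$ has a VEV, $Y'$ is proportional to baryon number. Then $S_L=2$ and $S\geq N$, with equality only for $Y'=0$. We obtain
\begin{equation}
C\geq\frac{2N}{N-2}\left(N-\frac23\right)=\frac{40}3+\frac{2(N-4)(3N-10)}{3(N-2)} .
\end{equation}
The last term is positive for every integer $N\geq3$ except $N=4$. As a result,
\begin{equation}
\boxed{C\geq\frac{40}3}
\label{Cbound}
\end{equation}
throughout the class, with equality only for $SU(4)$ with two flavors and $Y'=0$. The new contribution is always at least 1.6 times the $W$ loop, $-8.32\kappa_V$.

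\section{Conclusion and Discussion}

We have determined the contribution of all heavy SQCD states to the diphoton amplitude of the non-perturbative Higgs model. It is fixed by $N$, $\tan\beta$ and the Higgs couplings to the $W$ boson and the quarks, whatever the K\"ahler potential is. In the custodial vacuum the Higgsino coupling is also fixed by Higgs couplings to known particles. The enhancement proposed in \cite{HKMT} is larger than the Higgsino loop indicates. For the canonical and classical K\"ahler potentials it survives arbitrary wino mixing. At weak coupling it cannot be weakened by another choice of simple gauge group or custodial matter content.

The ratio $\Gamma(\gamma\gamma)/\Gamma(WW)$, normalized to the SM, is $(\kappa_\gamma/\kappa_V)^2$. By Eq.~(\ref{table}) it is at least 3.7 for a canonical $K$ with a heavy wino, and at least 3.8 for the classical $K$ with any wino. Both are far outside the measured range \cite{ATLAS}. The weakest bound is 1.57, for a canonical $K$ with $N=4$ and both charginos at 100 GeV.

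For an unknown $K$, the sum rule ties the diphoton rate to Higgs pair production. Take $\kappa_V=\kappa_f=1$, a heavy wino and a decoupled $H^\pm$. The ATLAS limits $\kappa_{2V}<1.5$ and $c_2<0.70$ \cite{HH} then give $\eta<-0.1-2\nu$, and so $\kappa_\gamma>1.5$ for all $N$. Those limits were obtained by varying one coupling at a time, so this number is only indicative. We have not performed a global fit.

The results have definite limits of validity. They need a gap between the soft masses and $M_*$. The scalar loops depend on the soft terms, and we have fixed their sign only for $H^\pm$ with the potential in the Appendix. Theories with $S_L>2$ have further charged scalars, which Eq.~(\ref{general}) does not include. Models with a composite top quark, a product gauge group or additional elementary doublets require a separate calculation, for which Eqs.~(\ref{KL}) and (\ref{match}) remain the starting point.

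\appendix

\section{Appendix: Higgs masses and the charged Higgs coupling}

Runaway potentials stabilized by soft terms have been studied in \cite{soft}. Here we give the tree-level spectrum in a form that covers both rows of Eq.~(\ref{cases}). Let $\Phi$ be fields with canonical kinetic terms, and let $W$ be homogeneous of degree $2-n$. At weak coupling $\Phi$ and $n$ are those of section 5. For a canonical Higgs K\"ahler potential, $\Phi=(H_u,H_d)$ and $n=2+2\nu$. Apart from the $D$-terms, we take
\begin{equation}
V=|W_i|^2+m^2|\Phi|^2-(aW+{\rm h.c.}),
\end{equation}
with $a$ real.

Consider a ray on which $W$ is positive and $W_i=-\mu\bar\Phi_i$. Homogeneity gives $\mu=(n-2)W/|\Phi|^2\propto\rho^{-n}$. The custodial vacuum lies on such a ray, and this $\mu$ agrees with Eq.~(\ref{mu}) in both cases. The gauge invariance of $W$ implies that the $D$-terms vanish on the ray.

Euler's relations are $W_{ij}\Phi_j=(n-1)\mu\bar\Phi_i$ and $W_{ijk}\Phi_k=-nW_{ij}$. With $b=n\mu-a$, they give
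\begin{equation}
V_i=\left[m^2-\mu(b-\mu)\right]\bar\Phi_i,\qquad
V_{i\bar j}=W_{ik}\bar W_{jk}+m^2\delta_{ij},\qquad V_{ij}=bW_{ij}.
\end{equation}
The stationary condition is $m^2=\mu(b-\mu)$. At every point of the ray, each singular value $\mu_k$ of $W_{ij}$ comes with the scalar masses
\begin{equation}
M_\pm^2=m^2+\mu_k^2\pm b\mu_k .
\label{Mpm}
\end{equation}

The radial direction has $\mu_k=(n-1)\mu$. It is thus a mass eigenstate, and the upper sign gives
\begin{equation}
m_h^2=n\mu\left[b+(n-2)\mu\right].
\label{mh}
\end{equation}
For a canonical $K$ and $a=0$ this is $4(1+\nu)(1+2\nu)\mu^2$, so the Higgsino is light, as noticed in \cite{HKMT}. Equation (\ref{mh}) is a further restriction on the models. The chargino bound of section 4 does not use it.

Differentiating $W_i(t^A\Phi)_i=0$ shows that the direction of a broken generator $t^A$ has $\mu_k=\mu$. The lower sign in Eq.~(\ref{Mpm}) is the Goldstone boson. For the charged weak generators the upper sign is $H^\pm$, which also receives $m_W^2$ from the $SU(2)_L$ $D$-term. Thus $m_{H^\pm}^2=2b\mu+m_W^2$.

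To find the couplings, we differentiate Eq.~(\ref{Mpm}) at fixed $m^2$ and $a$, using $\rho\,\partial_\rho\mu=-n\mu$ and $\rho\,\partial_\rho b=-n^2\mu$. The Goldstone boson has $\rho\,\partial_\rho M_-^2=m_h^2$, and the charged Higgs boson has
\begin{equation}
v\frac{\partial m_{H^\pm}^2}{\partial h}=-\kappa_V\left(m_h^2+4n\mu^2-2m_W^2\right).
\label{gH}
\end{equation}
Because $m_h^2>2m_W^2$, we obtain, for $m_{H^\pm}\geq m_h/2$,
\begin{equation}
A_{H^\pm}=-\kappa_V\,\frac{m_h^2+4n\mu^2-2m_W^2}{2m_{H^\pm}^2}\,A_0(\tau_{H^\pm})<0 .
\end{equation}

In the canonical case one may add the soft term $-B(D+{\rm h.c.})$. It replaces $m^2$ by $m^2-B$ for the radial and Goldstone modes, and by $m^2+B$ for $H^\pm$. This raises $m_{H^\pm}^2$ by $2B$ and leaves Eqs.~(\ref{mh}) and (\ref{gH}) unchanged.

The sign of Eq.~(\ref{gH}) differs from that given in \cite{HKMT}. For an SM-like $h$, the coupling quoted there equals $m_h^2/v$, which is the coupling of the Goldstone boson.

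\end{document}
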